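\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\tb}{\bar\theta}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BL}{\Delta_{\mathrm{BL}}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ecal}{\mathcal{E}}
\DeclareMathOperator{\artanh}{artanh}

\title{Phase transition in the robustness of\\ likelihood-based phylogeny inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum likelihood is the standard method for inferring evolutionary trees, and in practice it is always run under a wrong model. Many examples show that model violations can make it inconsistent. On a large tree even mild violations are a concern, because errors on the individual branches add up and leave the data far from every distribution in the model.

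We show that the tolerance of maximum likelihood to such errors undergoes a phase transition at the Kesten--Stigum threshold. We work with the two-state symmetric model and discretized branch lengths. Below the threshold, maximum likelihood recovers a tree with $n$ leaves from $O(\log n)$ sites even when the Markov property and the transition probabilities fail by a small constant on every edge, provided the two states are treated symmetrically. The constant does not depend on $n$. At or above the threshold, no method has this property. As an application, maximum likelihood on concatenated genes is consistent under the multispecies coalescent once coalescence rates exceed a constant that is independent of the number of species. For short branches the symmetry assumption can be dropped. Close to the threshold it cannot: there an arbitrarily small bias misleads maximum likelihood on large trees.

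The main step is to prove that belief propagation on a tree is stable under symmetric misspecification, uniformly in the depth, in the whole Kesten--Stigum regime.
\end{abstract}

\section{Introduction}

\paragraph{Background}
A phylogeny is usually estimated by fitting a Markov model of substitution to an alignment by maximum likelihood (ML)~\cite{Fel81}. When the model is correct, the amount of data needed is governed by a phase transition. Let $g$ be the maximum branch length in the two-state symmetric, or Cavender--Farris--Neyman (CFN), model, and let $g^*=\ln\sqrt2$ be the Kesten--Stigum threshold. A tree with $n$ leaves can be recovered from $O(\log n)$ sites if $g<g^*$, while polynomially many are needed if $g>g^*$~\cite{Mos04,DMR11}. Roch and Sly~\cite{RS17} proved that ML over discretized branch lengths attains the logarithmic bound.

Real sequences do not follow the model. Rates vary among sites and lineages, neighboring branches are dependent, and different genes have different trees. Rate variation can make ML inconsistent~\cite{Cha96,KT04,SV07}, and so can the discordance of gene trees~\cite{KD07,RSt15}. These counterexamples involve few leaves and substantial violations. On any fixed tree, a sufficiently small violation is harmless by continuity. What matters for large data sets is whether ``sufficiently small'' must shrink as taxa are added.

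There is reason to fear that it must. An error of size $\eps$ on each edge typically makes the law of a site nearly singular with respect to the model once $n\gg\eps^{-2}$. Moreover, the likelihood resolves deep branches through implicit estimates of ancestral states, and each of these estimates is exposed to the errors on exponentially many edges.

\paragraph{Overview of main results and techniques}
We measure misspecification one edge at a time. A process on a tree $T$ is an \emph{$\eps$-perturbation} of the CFN model if, for each single edge, forcing the process to obey the model across that edge changes its law by at most $\eps$ in total variation. Nothing else is assumed. A perturbation is \emph{symmetric} if it is invariant under exchanging the two states. We study the estimator of~\cite{RS17} and prove the following.
\begin{itemize}
\item If $g<g^*$, then ML recovers $T$ from $O(\log n)$ sites under all symmetric $\eps_0$-perturbations, where $\eps_0>0$ is independent of $n$. If $g<\frac12\ln\frac87$, symmetry is not needed (Theorem~\ref{thm:main}).
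\item If $g\ge g^*$, then no method tolerates symmetric perturbations of constant size, even with infinite data (Theorem~\ref{thm:above}).
\item If $g$ is slightly below $g^*$, then an arbitrarily small asymmetry can make ML inconsistent (Theorem~\ref{thm:bias}).
\end{itemize}
Thus $g^*$, which for a correct model only affects the amount of data needed, decides whether the tree can be found at all when the model is slightly wrong. The first result also gives a guarantee for concatenation under incomplete lineage sorting that is uniform in the number of species (Corollary~\ref{cor:concat}).

The analysis in~\cite{RS17} bounds the error of ML by that of any other test between two trees. That step is the Neyman--Pearson lemma, and it is unavailable when neither tree generated the data. We therefore analyze the likelihood directly. We show that the ancestral estimates computed by belief propagation, which is Felsenstein's pruning algorithm, have nearly the same law under an $\eps$-perturbation as under the model, at every depth (Theorem~\ref{thm:stable}). This rests on a new cancellation inequality for the linearized recursion. We then write the log-likelihood ratio of any two trees as a short sum of functions of boundedly many ancestral estimates.

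Like~\cite{RS17}, our results on ML assume discretized branch lengths, so the data must be close to a model on the grid. The stability theorem needs no grid. Robustness of ML over continuous branch lengths remains open, as do larger alphabets and the exact threshold for asymmetric perturbations.

\paragraph{Further related work}
Clancy, Lyu, Roch and Sly~\cite{CLRS25} study belief propagation with wrong edge parameters. They allow errors of a constant factor but require sufficiently small mutation probabilities. See~\cite{CLR25} for branch-length estimation in the same regime. Mossel, Roch and Sly~\cite{MRS13} design other ancestral estimators that tolerate inexact parameters. Insensitivity of belief propagation to known noise at the leaves was proved at high signal-to-noise ratio in~\cite{MNS16}, and in general by Yu and Polyanskiy~\cite{YP22}. Their comparison of channels applies to messages that are true posterior probabilities, which ours are not. Hopkins and Li~\cite{HL24} treat semirandom corruption of the leaves at high signal-to-noise ratio. For the debate on concatenation, see~\cite{War15}.

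\paragraph{Organization}
Section~\ref{sec:defs} contains the definitions, the results and a sketch of the proof. Stability of belief propagation is proved in Section~\ref{sec:stable} and applied to ML in Section~\ref{sec:ml}. The negative results are in Section~\ref{sec:limits}. The appendix states the known results that we use.

\section{Definitions, Results, and Proof Sketch}\label{sec:defs}

\subsection{Basic Definitions}

\paragraph{Phylogenies}
A phylogeny $T=(V,E,w)$ is an unrooted tree with leaf set $[n]$, $n\geq3$, internal degrees $3$, and branch lengths $w_e>0$. Fix $0<1/\Upsilon\le f\le g$, with $f$ and $g$ multiples of $1/\Upsilon$. Let $\Y$ be the set of phylogenies on $[n]$, up to isomorphism, whose lengths are multiples of $1/\Upsilon$ in $[f,g]$. For an oriented edge $e=(u,v)$, the \emph{clade} $V_e$ is the component of $v$ in $T-e$, rooted at $v$.

\paragraph{Substitution model}
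Put $\theta_e=e^{-w_e}$ and $\tb=e^{-f}<1$. The CFN model on $T$ is the law
\[
Q_T(\s)=\frac12\prod_{e=\{u,v\}\in E}\frac{1+\theta_e\s_u\s_v}{2},\qquad \s\in\{\pm1\}^V.
\]
A \emph{site} is the vector $x$ of leaf states, and we also write $Q_T(x)$ for its probability. Given sites $x^1,x^2,\dots$, ML returns a maximizer of $\sum_i\ln Q_{T'}(x^i)$ over $T'\in\Y$.

The \emph{magnetization} $Z_v$ of a clade with root $v$ is the conditional mean of $\s_v$ under $Q_T$ given the leaf states in the clade. It is a fixed function of $x$, which we evaluate whether or not $x$ was drawn from $Q_T$.

\paragraph{Misspecification}
\begin{definition}[Perturbation]
For a law $P$ on $\{\pm1\}^V$ and an oriented edge $e=(u,v)$, let
\[
P^e(\s)=P(\s_{V\setminus V_e})\;\frac{1+\theta_e\s_u\s_v}{2}\;P(\s_{V_e}\mid\s_v).
\]
We call $P$ an \emph{$\eps$-perturbation} of $T$ if $\TV(P,P^e)\le\eps$ for every oriented edge $e$. It is \emph{symmetric} if $P(\s)=P(-\s)$ for all $\s$.
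\end{definition}
For example, changing every branch length by at most $\eps$ gives a symmetric $\eps$-perturbation. Any Markov model on $T$ whose transition matrices and root distribution are within $\eps$ of those of $Q_T$ is an $O(\eps)$-perturbation. The multispecies coalescent gives an example that is not Markov.

\begin{definition}[Perturbed alignment]
An \emph{$\eps$-perturbed alignment} on $T$ with $k$ loci is generated as follows. The loci are independent and have equally many sites, which may be arbitrarily dependent within a locus. The law of each site is the leaf marginal of a mixture of $\eps$-perturbations of $T$, and may differ from site to site. Finally, an adversary who sees the data may overwrite $\eps k$ of the loci.
\end{definition}
\noindent With one site per locus, $k$ is the sequence length.

\subsection{Main results}

Our positive results hold under either of two conditions.
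\begin{itemize}
\item[(S)] $g<g^*=\ln\sqrt2$, and all perturbations are symmetric.
\item[(A)] $g<\frac12\ln\frac87$.
\end{itemize}

\begin{theorem}[Robustness of maximum likelihood]\label{thm:main}
Assume {\rm(S)} or {\rm(A)}. There are $\eps_0>0$ and $C<\infty$, depending only on $f,g,\Upsilon$, such that the following holds for all $n$, all $T\in\Y$ and all $\delta\in(0,1)$. On any $\eps_0$-perturbed alignment on $T$ with $k\ge C\ln(n/\delta)$ loci, ML returns $T$ with probability at least $1-\delta$.
\end{theorem}

In the multispecies coalescent, one lineage starts at each leaf of a rooted species tree and moves toward the root. Any two lineages in the same branch merge at a rate attached to that branch, and an infinite branch is added above the root. Each locus has an independent gene tree generated in this way, and its sites evolve on the gene tree under the CFN model. We measure time in units of branch length. No molecular clock is assumed.

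\begin{corollary}[Concatenation]\label{cor:concat}
Let $g<g^*$. There are $\lambda_0$ and $C$, depending only on $f,g,\Upsilon$, with the following property. Let the species tree be $T\in\Y$, rooted at a point at distance at least $f/2$ from every vertex, and let all coalescence rates be at least $\lambda_0$. Then ML on the concatenation of $k\ge C\ln(n/\delta)$ loci of any common length returns $T$ with probability at least $1-\delta$.
\end{corollary}

Neither half of condition (S) can be dropped.

\begin{theorem}[No robustness from the threshold on]\label{thm:above}
Let $g\ge g^*$ and $n=2^{j+2}$. There are $T,T'\in\Y$ with different topologies such that the leaf marginal of $Q_{T'}$ is also the leaf marginal of a symmetric $\eps_n$-perturbation of $T$. Here $\eps_n\to0$ and $\eps_n\le3(n/4)^{1-g/g^*}$.
\end{theorem}

\begin{theorem}[A small bias misleads maximum likelihood]\label{thm:bias}
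There are $g_1<g^*$ and $\eps_1>0$ such that the following holds for all $g\in(g_1,g^*)$ and $\eps\in(0,\eps_1)$. There are phylogenies $T,T'$, with different topologies and all lengths equal to $g$, such that
\[
\E\ln Q_{T'}(x)>\E\ln Q_T(x)+\tfrac14
\]
when $x$ is drawn from $Q_T$ and each $-1$ is then misread as $+1$ independently with probability $\eps$. This is an $\eps$-perturbation of $T$. In particular, ML with $f=g$ converges to a wrong topology.
\end{theorem}

The following is our main technical result. It requires no discretization.

\begin{theorem}[Stability of belief propagation]\label{thm:stable}
Assume {\rm(S)} or {\rm(A)}. For each polynomial $\Phi$ there is $C=C(f,g,\Phi)$ such that
\[
\bigl|\E_P\Phi(\s_v,Z_v)-\E_{Q_T}\Phi(\s_v,Z_v)\bigr|\le C\eps
\]
for every phylogeny $T$ with lengths in $[f,g]$, every $\eps$-perturbation $P$ of $T$, and every clade of $T$, where $v$ is the root of the clade.
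\end{theorem}

\begin{corollary}[Wrong branch lengths]\label{cor:sens}
Let $g<g^*$. Suppose that $T$ and $T'$ have the same topology and that their lengths lie in $[f,g]$ and differ by at most $\eps$ on each edge. Then their magnetizations satisfy $\E_{Q_{T'}}(Z_v-Z'_v)^2\le C(f,g)\,\eps$ for every clade.
\end{corollary}

\subsection{Proof overview}

\paragraph{Known results: separation under the model}
The \emph{blow-up distance} $\BL(T,T')$ of~\cite{RS17} is the least $m$ such that deleting $m$ edges of $T$ and adding $m$ weighted edges gives a phylogeny isomorphic to $T'$. We use one result from that paper (Lemma~\ref{lem:rs}): if $g<g^*$, the mean of $\ln(Q_T(x)/Q_{T'}(x))$ under $Q_T$ is at least $c_0\BL(T,T')$. We must show that misspecification and sampling change this quantity by only a small multiple of $\BL(T,T')$, although they change each log-likelihood by an amount of order $n$.

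\paragraph{Stability}
Let $\chi_v$ be the mean influence of the magnetization at $v$ on the magnetization at the root of a clade. Under (A), the sum of $\chi_v$ over a level decays exponentially with the depth, so errors do not accumulate. Near $g^*$ we cannot hope for this, since the recursion is almost linear and gains about $2\theta\approx\sqrt2$ per level. We prove that a symmetric error has the smaller effect $\Theta_v\chi_v$, where $\Theta_v$ is the product of the $\theta_e$ along the path. We then prove that the level sums of $\Theta_v\chi_v$ decay for every $g<g^*$.

\paragraph{Locality}
Up to an error $\eta\BL(T,T')$, the log-likelihood ratio is a sum of $O(\BL(T,T'))$ terms, each a function of boundedly many magnetizations of the \emph{true} tree. Stability controls the means of these terms. Only polynomially many different terms occur as $T'$ varies, so $O(\log n)$ loci control all their empirical averages.

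\section{Stability of ancestral reconstruction}\label{sec:stable}

In this section $T$ has lengths in $[f,g]$ with $g<g^*$, and $Q=Q_T$. Constants $c,C>0$ depend only on $f$ and $g$ and may change from line to line.

\subsection{Definitions}

Fix a clade with root $\rho$. For a vertex $v$ in it, let $|v|$ be its depth, $\theta_v$ the parameter of the edge above it, and $\Theta_v$ the product of the $\theta_e$ on the path from $\rho$ to $v$. Let $Z_v$ be the magnetization of the clade below $v$, and put $Y_v=\theta_vZ_v$. At a leaf, $Z_v=x_v$. If $v$ has children $1$ and $2$, Bayes' rule gives the belief propagation recursion
\begin{equation}\label{eq:bp}
Z_v=Y_1\oplus Y_2,\qquad\text{where}\quad y\oplus y'=\frac{y+y'}{1+yy'} .
\end{equation}
In the coordinate $h=\artanh z$, the operation $\oplus$ is addition and $z\mapsto\theta z$ becomes
\[
F_\theta(h)=\artanh(\theta\tanh h),\qquad F_\theta'(h)=\frac{\theta(1-z^2)}{1-\theta^2z^2}\le\theta .
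\]
Under $Q$ the law $p_i$ of $Y_i$ is symmetric. Given $\s_v=s$, the variables $Y_1,Y_2$ are independent with laws $(1+sy)p_i(dy)$. Hence $(Y_1,Y_2)$ has density $1+y_1y_2$ with respect to $p_1\otimes p_2$. We write $\E_0$ for expectation under the product law. By Lemma~\ref{lem:ks}, $\E_QZ_v^2\ge q_*:=2-e^{2g}>0$.

For $v\neq\rho$, let $\theta=\theta_v$ and let $Y$ have the $Q$-law of $Y_{v'}$, where $v'$ is the sibling of $v$. Define operators on functions on $[-1,1]$ by
\[
K_v\gamma(z)=\theta\,\E\Bigl[\gamma(\theta z\oplus Y)\frac{1-Y^2}{1+\theta zY}\Bigr],\qquad
L_v\varphi(z)=\E\bigl[\varphi(\theta z\oplus Y)(1+\theta zY)\bigr].
\]
Let $\KK_\rho=\LL_\rho$ be the identity. If $u$ is the parent of $v$, let $\KK_v=K_v\KK_u$ and $\LL_v=L_v\LL_u$. Finally, set
\[
\chi_v=(\KK_v1)(0),\qquad \psi_v=\Theta_v\,\KK_v1 .
\]

The functions $r_b(z)=1/(1+bz)$ satisfy
\begin{equation}\label{eq:rb}
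K_vr_b=\theta\,\E\Bigl[\frac{1-Y^2}{1+bY}\,r_{\theta(b\oplus Y)}\Bigr].
\end{equation}
Since $1=r_0$, there is a positive symmetric measure $\nu_v$ on $[-\tb,\tb]$, of mass $\chi_v$, such that
\begin{equation}\label{eq:stieltjes}
\KK_v1(z)=\int\frac{\nu_v(db)}{1-b^2z^2}.\qquad\text{In particular}\quad \chi_v\le\KK_v1\le C\chi_v .
\end{equation}

\subsection{Linear response}

Let $\Phi$ be a function on $\{\pm1\}\times[-1,1]$. Write $\Phi_v(s,z)$ for the $Q$-expectation of $\Phi(\s_\rho,Z_\rho)$ given $\s_v=s$, when the value $Z_v$ in the recursion is replaced by $z$. Let $\|\Phi\|$ be the larger of the $C^2$ norms of $\Phi(\pm1,\cdot)$. Call $\Phi$ \emph{symmetric} if $\Phi(-s,-z)=\Phi(s,z)$.

\begin{proposition}[Decay of influences]\label{prop:linear}
Suppose that $\Phi$ is symmetric or that $g<\frac12\ln\frac87$. Then for all $R\ge1$,
\[
\sum_{|v|=R}\ \sup_{s,z}\,|\Phi_v(s,z)-\Phi_v(s,0)|\le Ce^{-cR}\|\Phi\| .
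\]
\end{proposition}

The proof has three steps.
\begin{enumerate}
\item We split the response in two. The operator $L$ accounts for a change in the information that a magnetization carries. The operator $K$ accounts for its failure to be a true posterior mean.
\begin{claim}[Decomposition]\label{cl:decomp}
If $\Phi(s,z)=\varphi(z)+(s-z)(\varphi'(z)+\gamma(z))$, then $\Phi_v$ has the same form with $(\LL_v\varphi,\KK_v\gamma)$ in place of $(\varphi,\gamma)$. Moreover $|(\LL_v\varphi)''|\le C\Theta_v\chi_v\|\varphi''\|_\infty$.
\end{claim}
\item We show that $K$ gains an extra factor $\theta$ per edge on odd functions.
\begin{claim}[Cancellation]\label{cl:cancel}
If $\gamma$ is odd, then $|\KK_v\gamma|\le C\Theta_v\chi_v\|\gamma'\|_\infty$.
\end{claim}
\item We show that this gain is enough.
\begin{claim}[Level sums]\label{cl:sums}
We have $\sum_{|v|=R}\Theta_v\chi_v\le Ce^{-cR}$ and $\sum_{|v|=R}\chi_v\le\bigl(8(1-e^{-2g})\bigr)^{R/2}$.
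\end{claim}
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Write $\Phi(s,z)=A(z)+sB(z)$. Then $\Phi$ has the form in Claim~\ref{cl:decomp} with $\varphi=A+zB$ and $\gamma=B-\varphi'$. The functions $\varphi''$, $\gamma$ and $\gamma'$ are bounded by $C\|\Phi\|$. The $z$-derivative of $\LL_v\varphi+(s-z)(\LL_v\varphi)'$ is $(s-z)(\LL_v\varphi)''$, so
\[
|\Phi_v(s,z)-\Phi_v(s,0)|\le C\Theta_v\chi_v\|\Phi\|+3\|\KK_v\gamma\|_\infty .
\]
If $\Phi$ is symmetric, then $\gamma$ is odd, and we apply Claims~\ref{cl:cancel} and~\ref{cl:sums}. In any case $|\KK_v\gamma|\le\|\gamma\|_\infty\KK_v1\le C\chi_v\|\Phi\|$. This suffices when $8(1-e^{-2g})<1$, that is, when $g<\frac12\ln\frac87$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:decomp} (Decomposition)]
By the Markov property it suffices to take one step, from the parent $u$ to $v$. Put $\zeta=\theta z\oplus Y$. Given $\s_v=s$, the state $t$ of $u$ and the variable $Y_{v'}$ have joint law $\frac12(1+\theta st)(1+ty)p_{v'}(dy)$. Summing over $t$, one step maps $\Phi$ to
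\[
\E\Bigl[\varphi(\zeta)(1+\theta sY)+(\varphi'+\gamma)(\zeta)\bigl(\theta s+Y-\zeta(1+\theta sY)\bigr)\Bigr].
\]
This is affine in $s$ and equals $L_v\varphi(z)$ at $s=z$. Since $1-\zeta Y=(1-Y^2)/(1+\theta zY)$, its slope in $s$ is $\theta\E[Y\varphi(\zeta)]+K_v\varphi'+K_v\gamma$. The first two terms add up to $(L_v\varphi)'$, which proves the first assertion. Differentiating again,
\[
(L_v\varphi)''(z)=\theta^2\,\E\Bigl[\varphi''(\zeta)\frac{(1-Y^2)^2}{(1+\theta zY)^3}\Bigr].
\]
As $1-\zeta^2=(1-\theta^2z^2)(1-Y^2)/(1+\theta zY)^2$, we get
\[
(1-\theta^2z^2)\,|(L_v\varphi)''|\le\theta K_v\bigl[(1-z^2)|\varphi''|\bigr].
\]
By induction, $(1-\theta_v^2z^2)|(\LL_v\varphi)''|\le\|\varphi''\|_\infty\psi_v$. Now use~\eqref{eq:stieltjes} and $\theta_v\le\tb$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:cancel} (Cancellation)]
For a function $\gamma$, put $\hat\gamma(h)=\gamma(\tanh h)/\cosh h$. If $\gamma$ is odd and $\psi$ is even and nonnegative, write $\gamma\prec\psi$ when
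\begin{equation}\label{eq:cone}
|\hat\gamma(h)-\hat\gamma(h')|\le\tanh\Bigl(\frac{|h-h'|}2\Bigr)\bigl(\hat\psi(h)+\hat\psi(h')\bigr)\qquad\text{for all }h,h'\in\mathbb R.
\end{equation}
Taking $h'=-h$ shows that $\gamma\prec\psi$ implies
\begin{equation}\label{eq:cone2}
|\gamma(z)|\le|z|\,\psi(z).
\end{equation}
If $\gamma$ is odd and $|\gamma'|\le1$, then $|\hat\gamma|\le1/\cosh h$ and $|\hat\gamma'|\le2/\cosh h$. Using the first bound for $|h-h'|\ge1$ and the second otherwise, we see that $\gamma\prec C$ for a constant function $C$. By~\eqref{eq:cone2} and~\eqref{eq:stieltjes}, it therefore suffices to prove that
\[
\gamma\prec\psi\quad\Longrightarrow\quad K_v\gamma\prec\theta K_v\psi .
\]

Write $K_v=DA$, where $A\gamma(y)=\E[\gamma(y\oplus Y)(1-Y^2)/(1+yY)]$ and $D\gamma(z)=\theta\gamma(\theta z)$. With $H=\artanh Y$,
\[
\widehat{A\gamma}(h)=\E\Bigl[\frac{\hat\gamma(h+H)}{\cosh H}\Bigr],\qquad
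\widehat{D\gamma}(h)=\kappa(h)\,\hat\gamma(F_\theta(h)),\qquad
\kappa(h)=\theta\sqrt{\frac{1-\tanh^2h}{1-\theta^2\tanh^2h}} .
\]
Condition~\eqref{eq:cone} is translation invariant and $H$ is symmetric, so $A$ preserves $\prec$. It remains to show that $\gamma\prec\psi$ implies $D\gamma\prec\theta D\psi$.

By symmetry we may assume $h\ge|h'|$ and $h\neq h'$. Let $z=\tanh h$ and $z'=\tanh h'$, and note that $\kappa:=\kappa(h)\le\kappa':=\kappa(h')$. Define $\tau$ and $t$ by
\[
\tau=\tanh\frac{h-h'}2,\qquad \theta t=\tanh\frac{F_\theta(h)-F_\theta(h')}2 .
\]
Regard $\tau$ as a function of $(z,z')$, so that $\theta t=\tau(\theta z,\theta z')$. Let $\partial=z\partial_z+z'\partial_{z'}$ be the generator of scaling. Since $\partial h=\frac12\sinh2h$,
\begin{equation}\label{eq:dtau}
\partial\ln\tau=\frac{\sinh2h-\sinh2h'}{2\sinh(h-h')}=\cosh(h+h')\ge1 .
\end{equation}
Hence $t\le\tau$.

Let $G,G'$ and $\Psi,\Psi'$ be the values of $\hat\gamma$ and $\hat\psi$ at $F_\theta(h),F_\theta(h')$. For any $a\in[\kappa,\kappa']$,
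\[
\kappa G-\kappa'G'=a(G-G')-(a-\kappa)G-(\kappa'-a)G' .
\]
By~\eqref{eq:cone} and~\eqref{eq:cone2}, the absolute value of this is at most
\[
\theta\bigl[at+(a-\kappa)z\bigr]\Psi+\theta\bigl[at+(\kappa'-a)|z'|\bigr]\Psi' .
\]
We need the bound $\theta\tau(\kappa\Psi+\kappa'\Psi')$. So it is enough to find $a\in[\kappa,\kappa']$ with
\begin{equation}\label{eq:twoconds}
a(z+t)\le\kappa(z+\tau)\qquad\text{and}\qquad at+(\kappa'-a)|z'|\le\kappa'\tau .
\end{equation}
Take $a=\min\{\kappa',\kappa(z+\tau)/(z+t)\}$. The first inequality holds. The second follows from $t\le\tau$ if $a=\kappa'$ or $|z'|\le\tau$. The latter is always the case when $h'\le0$. In the remaining case $z'>\tau$ and $a=\kappa(z+\tau)/(z+t)$, and the second inequality reads $\kappa'(z'-\tau)(z+t)\le\kappa(z+\tau)(z'-t)$. This is the statement
\[
W(\theta z,\theta z')\le W(z,z'),\qquad\text{where}\quad W(z,z')=\frac{(z+\tau)\sqrt{1-z^2}}{(z'-\tau)\sqrt{1-z'^2}} .
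\]
By~\eqref{eq:dtau}, the region $z>z'>\tau$ is preserved under scaling down. So it suffices to show that $\partial\ln W\ge0$ there. Put $m=(h+h')/2$. We use~\eqref{eq:dtau}, the formula $\partial\ln\sqrt{1-z^2}=-\sinh^2h$, and the identity $\sinh^2h-\sinh^2h'=2\tau\sinh(2m)/(1-\tau^2)$. They give
\[
\partial\ln W=2\tau\sinh^2m\,\Bigl[\frac1{z+\tau}+\frac1{z'-\tau}-\frac2{(1-\tau^2)\tanh m}\Bigr].
\]
Let $\bar z=(z+z')/2$. By concavity $\bar z\le\tanh m$. Also $(z+\tau)(z'-\tau)\le\bar z^2-\tau^2\le\bar z^2(1-\tau^2)$. So the first two terms in the bracket add up to at least $2/(\bar z(1-\tau^2))$, and the bracket is nonnegative.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:sums} (Level sums)]
We show that $a_v=\E_Q[Z_v^2\psi_v(Z_v)]$ loses a fixed fraction at each branching. This plays the role that the stringy tree lemma of~\cite{EKPS00} plays in~\cite{YP22}. By~\eqref{eq:stieltjes},
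\begin{equation}\label{eq:av}
q_*\Theta_v\chi_v\le a_v\le C\Theta_v\chi_v .
\end{equation}
Let $v$ have children $1$ and $2$. Since $\psi_1=\theta_1K_1\psi_v$,
\[
a_v=\E_0\Bigl[\frac{(Y_1+Y_2)^2}{1+Y_1Y_2}\,\psi_v(Y_1\oplus Y_2)\Bigr],\qquad
a_1=\E_0\Bigl[\frac{Y_1^2(1-Y_2^2)}{1+Y_1Y_2}\,\psi_v(Y_1\oplus Y_2)\Bigr],
\]
and similarly for $a_2$. Put $y_i=|Y_i|$ and $z_\pm=y_1\oplus(\pm y_2)$. Subtracting and then averaging over signs,
\begin{equation}\label{eq:loss}
a_v-a_1-a_2=2\,\E_0\bigl[Y_1Y_2\,\psi_v(Y_1\oplus Y_2)\bigr]=\E_0\bigl[y_1y_2\bigl(\psi_v(z_+)-\psi_v(z_-)\bigr)\bigr].
\end{equation}
Now
\[
z_+^2-z_-^2=\frac{4y_1y_2(1-y_1^2)(1-y_2^2)}{(1-y_1^2y_2^2)^2}\ge cy_1y_2,
\]
and~\eqref{eq:stieltjes} gives $\psi_v(z_+)-\psi_v(z_-)\ge\Theta_v(z_+^2-z_-^2)\int b^2\,d\nu_v$. Since $\E y_i^2\ge c$, the right side of~\eqref{eq:loss} is at least $c\,\Theta_v\int b^2\,d\nu_v\geq0$. If $v$ has a parent $u$, then~\eqref{eq:rb} gives
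\[
\chi_v=\theta\int\E\Bigl[\frac{1-Y^2}{1-b^2Y^2}\Bigr]d\nu_u\le\chi_u,\qquad
\int b^2\,d\nu_v=\theta^3\int\E\Bigl[\frac{(1-Y^2)(b+Y)^2}{(1+bY)^3}\Bigr]d\nu_u\ge c\chi_u .
\]
The last step uses $\E(b+Y)^2\ge\E Y^2\ge c$. With~\eqref{eq:av}, we conclude that $a_1+a_2\le(1-c)a_v$ for every internal $v\ne\rho$. At the root, $a_1+a_2\le a_\rho\le1$. The first bound follows from~\eqref{eq:av}.

For the second bound, let $\omega(z)=(1-z^2)^{-1/2}$ on $(-1,1)$. Then $K_v\omega(z)=\theta\,\omega(\theta z)\,\E\sqrt{1-Y^2}\le B\omega(z)$, where $B^2=1-e^{-2g}q_*=2(1-e^{-2g})$. Since $1\le\omega$ and $\omega(0)=1$, we get $\chi_v\le B^{|v|}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

The definition of a perturbation enters only through the following claim.

\begin{claim}[Gluing]\label{cl:glue}
Consider disjoint clades with roots $v_1,\dots,v_N$. Let $U\subseteq V$ contain these roots and no other vertex of the clades. Under an $\eps$-perturbation $P$, the law of $(\s_U,Z_{v_1},\dots,Z_{v_N})$ is within $C2^{|U|}\eps$ in total variation of the following law: draw $\s_U$ from $Q$, then draw the $Z_{v_i}$ independently from $P(\,\cdot\mid\s_{v_i})$.
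\end{claim}
\begin{proof}
Let the $i$th clade be $V_{e_i}$. Resampling its states from $P(\,\cdot\mid\s_{v_i})$ is a Markov kernel that preserves $P^{e_i}$, so it moves $P$ by at most $2\eps$. Applying all $N$ kernels moves $P$ by at most $2N\eps$.

It remains to compare the laws of $\s_U$. For $S\subseteq V$ let $\s^S=\prod_{v\in S}\s_v$, and let $\Delta=\max_S|\E_P\s^S-\E_Q\s^S|$. For nonempty $S$ there is an edge $e=(u,v)$ with $S\cap V_e=\{v\}$: take for $v$ an extremal vertex of the subtree spanned by $S$. Then $\E_{P^e}\s^S=\theta_e\E_P[\s_u\s^{S\setminus\{v\}}]$, and the same identity holds for $Q=Q^e$. Hence $\Delta\le2\eps+\tb\Delta$. So all Fourier coefficients of the two laws of $\s_U$ differ by at most $C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We may assume that $\eps$ is small. Let $\mu_v^P$ be the law of $(s,z)$, where $s$ is uniform and $z$ has the law of $Z_v$ under $P(\,\cdot\mid\s_v=s)$. By Claim~\ref{cl:glue}, it is within $C\eps$ of the $P$-law of $(\s_v,Z_v)$. Put $\Delta_v=\mu_v^P-\mu_v^Q$.

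\emph{A norm.} Let $\ecal_a$ be the open ellipse with foci $\pm1$ whose semi-axes sum to $e^a$. Fix $a>0$ so small that $|\theta z|<1$ and $|\operatorname{Im}\artanh(\theta z)|<\pi/8$ for all $z\in\ecal_a$ and $0<\theta\le\tb$. Fix $\beta\in(0,1)$ with $\beta\ln2<c(1-\beta)$, where $c$ is the rate in Proposition~\ref{prop:linear}. Let $\mathcal F$ be the class of $\Phi$ such that $\Phi(\pm1,\cdot)$ are analytic and bounded by $1$ on $\ecal_{\beta a}$. Cauchy's estimates give $\|\Phi\|\le C$ on $\mathcal F$. Set
\[
d_v=\sup_{\Phi\in\mathcal F}\Bigl|\int\Phi\,d\Delta_v\Bigr| .
\]
Under (S) the measure $\Delta_v$ is invariant under $(s,z)\mapsto(-s,-z)$, so the supremum may be restricted to symmetric $\Phi$. Every polynomial is a multiple of a member of $\mathcal F$, so it suffices to prove $d_\rho\le C\eps$ for every clade.

\emph{Expansion over $R$ levels.} At a leaf, $\Delta_v=0$. Otherwise let $R$ be a large constant, and let $v_1,\dots,v_N$ be the vertices at depth $R$ below $\rho$ together with the leaves at smaller depth. Given laws $\mu_1,\dots,\mu_N$ of $(s,z)$ with uniform first marginals, define a law $\Gamma(\mu_1,\dots,\mu_N)$ of $(\s_\rho,Z_\rho)$ as follows. Draw the states of $\rho,v_1,\dots,v_N$ from $Q$, draw inputs $z_i$ independently from $\mu_i(\,\cdot\mid\s_{v_i})$, and compute $Z_\rho$ by~\eqref{eq:bp}. The map $\Gamma$ extends multilinearly to signed measures. We have $\mu^Q_\rho=\Gamma((\mu^Q_{v_i})_i)$. By Claim~\ref{cl:glue}, integrals of $\Phi\in\mathcal F$ against $\mu_\rho^P$ and $\Gamma((\mu^P_{v_i})_i)$ differ by at most $C_R\eps$. Replacing $\mu^P_{v_i}$ by $\mu^Q_{v_i}$ one argument at a time, and then doing so again within each term, gives
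\begin{equation}\label{eq:expand}
\Bigl|\int\Phi\,d\Delta_\rho\Bigr|\le C_R\eps+\sum_{|v|=R}\Bigl|\int\Phi_v\,d\Delta_v\Bigr|+\sum_{\{v,v'\}}\Bigl|\iint\Phi_{vv'}\,d\Delta_v\,d\Delta_{v'}\Bigr| .
\end{equation}
The last sum is over pairs at depth $R$. Here $\Phi_{vv'}(s,z,s',z')$ is $4Q(\s_v=s,\s_{v'}=s')\le2$ times an average of values $\Phi(\s_\rho,Z_\rho)$, computed with inputs $z,z'$ at $v,v'$ and inputs in $[-1,1]$ elsewhere.

\emph{Complex inputs.} On the strip $|\operatorname{Im}h|\le\pi/4$ we have $|\tanh h|\le1$. There $F_\theta$ is analytic and $|F_\theta'|\le2\theta/(1+\theta^2)\le\varrho$, where $\varrho=2\tb/(1+\tb^2)<1$. Hence $|\operatorname{Im}F_\theta(h)|\le\varrho|\operatorname{Im}h|$. Suppose that at most two inputs at depth $R$ range over $\ecal_a$ and the others are real. The imaginary parts of $\artanh Z$ at depth $R-1$ then sum in absolute value to less than $\pi/4$, and this sum shrinks by a factor $\varrho$ at each level. So $Z_\rho\in\ecal_{\beta a}$ if $R$ is large. Consequently $\Phi_v$ is analytic and bounded by $1$ on $\ecal_a$, and $\Phi_{vv'}$ is analytic and bounded by $2$ on $\ecal_a\times\ecal_a$.

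\emph{Contraction.} Let $d=\max_{|v|=R}d_v$, with $d=0$ if there is no such vertex. Integrating one variable at a time, each term in the last sum of~\eqref{eq:expand} is at most $2d^2$. In the middle sum we may subtract $\Phi_v(s,0)$, because the first marginal of $\Delta_v$ vanishes. Let $\iota_v$ be the supremum of $|\Phi_v(s,z)-\Phi_v(s,0)|$ over real arguments. By Lemma~\ref{lem:hadamard}, this difference is at most $2\iota_v^{1-\beta}$ on $\ecal_{\beta a}$. By H\"older's inequality and Proposition~\ref{prop:linear},
\[
\sum_{|v|=R}2\iota_v^{1-\beta}\le2\cdot2^{\beta R}\bigl(Ce^{-cR}\bigr)^{1-\beta}\le\frac12
\]
for $R$ large. Fix such an $R$. Then
\[
d_\rho\le C_R\eps+d/2+4^Rd^2 .
\]
If $\eps\le4^{-R}/(16C_R)$, then $d\le4C_R\eps$ implies $d_\rho\le4C_R\eps$. Induction on the size of the clade completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sens}]
Each of $Q_T,Q_{T'}$ is a symmetric $\eps$-perturbation of the other tree. Applying Theorem~\ref{thm:stable} twice with $\Phi=(s-z)^2$,
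\begin{align*}
\E_{Q_{T'}}(Z_v-Z'_v)^2&=\E_{Q_{T'}}(\s_v-Z_v)^2-\E_{Q_{T'}}(\s_v-Z'_v)^2\\
&\le\E_{Q_T}(\s_v-Z_v)^2-\E_{Q_T}(\s_v-Z'_v)^2+C\eps\ \le\ C\eps .
\end{align*}
The first and last steps hold because $Z_v'$ and $Z_v$ are the conditional means under $Q_{T'}$ and $Q_T$.
\end{proof}

\section{Comparing likelihoods}\label{sec:ml}

\subsection{Local statistics}

\begin{definition}[Local statistic]
Let $\phi$ be a continuous function on $[-1,1]^N$. A \emph{local statistic of type $\phi$} on $T$ is a function $x\mapsto\phi(Z_{v_1},\dots,Z_{v_N})$, where the $Z_{v_i}$ are the magnetizations of disjoint clades of $T$.
\end{definition}
\noindent The clades need not be near one another.

\begin{claim}[Means of local statistics]\label{cl:means}
Assume {\rm(S)} or {\rm(A)}. For each $\phi$ and $\eta>0$ there is $\eps=\eps(f,g,\phi,\eta)>0$ such that the means of any local statistic of type $\phi$ under $Q_T$ and under an $\eps$-perturbation of $T$ differ by at most $\eta$.
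\end{claim}
\begin{proof}
By the Weierstrass theorem it suffices to treat monomials $\prod_iz_i^{j_i}$. By Claim~\ref{cl:glue}, the mean under $P$ is within $O(\eps)$ of $\E_Q\prod_i\E_P[Z_{v_i}^{j_i}\mid\s_{v_i}]$. By Theorem~\ref{thm:stable}, each factor is within $O(\eps)$ of $\E_Q[Z_{v_i}^{j_i}\mid\s_{v_i}]$.
\end{proof}

\begin{proposition}[Locality of the likelihood ratio]\label{prop:local}
For each $\eta>0$ there are a constant $A$ and a finite set $\mathcal C$ of continuous functions, depending only on $\eta,f,g,\Upsilon$, with the following property. Let $T,T'\in\Y$ and $m=\BL(T,T')\ge1$. Then there are at most $Am$ local statistics $\phi_i$ on $T$, with types in $\mathcal C$, such that
\[
\Bigl|\ln\frac{Q_T(x)}{Q_{T'}(x)}-\sum_i\phi_i(x)\Bigr|\le\eta m\qquad\text{for all }x\in\{\pm1\}^n .
\]
\end{proposition}
\begin{proof}
\emph{Skeletons.} We may place $T$ and $T'$ on the same vertex set so that they share all but $m$ weighted edges. Each vertex has the same degree in both trees. So the unshared edges have the same set $W$ of endpoints in both, and $|W|\le2m$. Let $S$ and $S'$ be the subtrees of $T$ and $T'$ spanned by $W$. If one side of a shared edge contains no vertex of $W$ in one tree, then that side is the same clade in both trees. It follows that $S$ and $S'$ have the same shared edges and the same vertices, and that $T-E(S)=T'-E(S')$.

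Each component of this last forest contains exactly one vertex $u$ of $S$. It consists of $u$ and at most two clades of $T$ attached to $u$. Let $M_u$ be the conditional mean of $\s_u$ given the leaves of the component. Thus $M_u$ is $0$, or $x_u$, or $\theta Z$, or $\theta Z\oplus\theta'Z'$, where $Z,Z'$ are the magnetizations of those clades. For a weighted forest $H$ on the vertices of $S$, let
\[
\Lambda(H)=\ln\E_H\prod_u(1+\s_uM_u),
\]
where $\s$ follows independent CFN models on the components of $H$. Then
\[
\ln\frac{Q_T(x)}{Q_{T'}(x)}=\Lambda(S)-\Lambda(S').
\]
The function $\Lambda$ is additive over components and vanishes on isolated vertices. For an edge $e=\{u,u'\}$ of $H$,
\begin{equation}\label{eq:cut}
\Lambda(H)-\Lambda(H-e)=\ln(1+\theta_ezz'),
\end{equation}
where $z,z'$ are the means of $\s_u,\s_{u'}$ in $H-e$ under the tilt $\prod_u(1+\s_uM_u)$. In particular, deleting an edge changes $\Lambda$ by at most $C$.

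\emph{Shortening long chains.} Mark the vertices of $W$ and the vertices of degree $3$ in $S$. All leaves of $S$ are in $W$, so at most $4m$ vertices are marked. They split $S$ into fewer than $4m$ paths. Fix an integer $\ell\geq1$. A path $u_0,\dots,u_t$ with $t>2\ell$ consists of shared edges, and its interior vertices have degree $2$ in $S'$ as well. Delete its edges $\{u_j,u_{j+1}\}$, $\ell\le j<t-\ell$, one at a time from both forests.

At each deletion, the mean at $u_j$ in~\eqref{eq:cut} is obtained by applying the maps $z\mapsto\theta z\oplus M_{u_i}$ along the path. The computation starts either at an edge already deleted, in which case it is the same in both forests, or at $u_0$. In the coordinate $h$ these maps have bounded range and contract by $\tb$. So the two values at $u_j$ differ by at most $C\tb^{j}$. Likewise the two values at $u_{j+1}$ differ by at most $C\tb^{t-j-1}$. Summing over $j$ and over the paths, the deletions change $\Lambda(S)-\Lambda(S')$ by at most $C\tb^\ell m$. Choose $\ell$ so that this is at most $\eta m/2$.

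\emph{Cutting into bounded pieces.} Each remaining forest has at most $8\ell m$ edges, hence at most $16\ell m$ non-isolated vertices. Fix an integer $J$. Root each component, and repeatedly detach a lowest subtree with at least $J$ vertices. This deletes at most $16\ell m/J$ edges and leaves components with at most $3J$ vertices. By~\eqref{eq:cut}, the error is at most $C\ell m/J$. Choose $J$ so that this is at most $\eta m/2$.

What remains is a sum of at most $32\ell m$ terms $\pm\Lambda(H)$, one for each nontrivial component $H$ of the two forests. Each is a continuous function of the magnetizations of at most $6J$ disjoint clades of $T$, where a single leaf counts as a clade. The function is determined by a sign and a weighted graph of bounded size. Since the lengths lie on a grid, there are finitely many possibilities.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $c_0$ be as in Lemma~\ref{lem:rs}, put $\eta=c_0/4$, and take $A$ and $\mathcal C$ from Proposition~\ref{prop:local}. Write $\widehat\E$ for the average over all sites of the alignment. We claim that, with probability at least $1-\delta$,
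\begin{equation}\label{eq:unif}
|\widehat\E\phi-\E_{Q_T}\phi|\le\eta/A\qquad\text{for every local statistic $\phi$ on $T$ with type in $\mathcal C$.}
\end{equation}
These statistics are uniformly bounded. There are at most $n^{C}$ of them, because $T$ has fewer than $4n$ clades. We bound each of three errors by $\eta/(3A)$. First, by Claim~\ref{cl:means}, the mean of $\phi$ at each site is this close to $\E_{Q_T}\phi$ if $\eps_0$ is small. Second, the averages of $\phi$ over the individual loci are independent and bounded. So Hoeffding's inequality and a union bound control the sampling error once $k\ge C\ln(n/\delta)$. Third, the adversary changes $\widehat\E\phi$ by at most $C\eps_0$. This proves~\eqref{eq:unif}.

On this event, let $T'\neq T$ and $m=\BL(T,T')$. Using Proposition~\ref{prop:local} twice,
\[
\widehat\E\ln\frac{Q_T(x)}{Q_{T'}(x)}\ \ge\ \sum_i\E_{Q_T}\phi_i-2\eta m\ \ge\ \E_{Q_T}\ln\frac{Q_T(x)}{Q_{T'}(x)}-3\eta m\ \ge\ \eta m>0 .
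\]
So $T$ is the unique maximizer of the likelihood. \qed

\subsection{Proof of Corollary~\ref{cor:concat}}

Let all coalescence rates be at least $\lambda$. We show that a site is the leaf marginal of a symmetric $O(1/\lambda)$-perturbation of $T$, so that Theorem~\ref{thm:main} applies. States flip at rate $1/2$ along the gene tree. To each vertex $v$ of $T$, assign the lineage ancestral to the smallest leaf below $v$, and let $\s_v$ be the state of this lineage as it passes $v$. The law $P$ of $\s$ is symmetric.

Let $e=(u,v)$ be an edge that does not contain the root, with $v$ below $u$. Up to a global sign, $\s$ is determined by
\[
\xi_1=(\s_v\s_{v'})_{v'\in V_e},\qquad \xi_2=\s_u\s_v,\qquad \xi_3=(\s_u\s_{u'})_{u'\notin V_e}.
\]
For either orientation of $e$, the law $P^e$ makes these three independent, keeps the laws of $\xi_1$ and $\xi_3$, and gives $\xi_2$ mean $\theta_e$.

Let $t$ be the time above $v$ at which the lineages from $V_e$ have merged into one. Comparison with Kingman's coalescent gives $\E t\le\sum_{i\ge2}(\lambda\binom i2)^{-1}=2/\lambda$. Let $\tilde\xi_1=\xi_1$ if $t<w_e$, and let $\tilde\xi_1$ be a fixed constant otherwise. Take the flips on the lineage of $v$ along $e$, and replace those in the first $\min(t,w_e)$ units of time by an independent copy. Let $\tilde\xi_2=\pm1$ be the resulting parity. Then $\tilde\xi_2$ has mean $\theta_e$ and is independent of $\tilde\xi_1$. The vector $\xi_3$ involves at most one lineage coming from $V_e$, and only above $e$. By the consistency of the coalescent under subsampling, it is independent of $(\tilde\xi_1,\tilde\xi_2)$.

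We have $\tilde\xi_1\ne\xi_1$ with probability at most $2/(\lambda f)$. The event $\tilde\xi_2\neq\xi_2$ requires a flip in one of the two versions of the resampled interval, or on the gene-tree path that joins the lineages of $u$ and $v$ above $u$. Each of these has mean length at most $2/\lambda$. So $(\xi_1,\xi_2,\xi_3)$ equals the independent triple $(\tilde\xi_1,\tilde\xi_2,\xi_3)$ except with probability $O(1/\lambda)$. Hence $\TV(P,P^e)=O(1/\lambda)$. For the edge that contains the root, apply the same truncation and resampling to each of its two parts, which have length at least $f/2$. \qed

\section{Limits of robustness}\label{sec:limits}

In this section all lengths equal $g$, $\theta=e^{-g}$ and $F=F_\theta$. Let $q_j$ be the second moment of the magnetization of a complete binary tree of height $j$ under the model. Averaging over signs in~\eqref{eq:bp}, as in the classical proofs of non-reconstruction (see, e.g.,~\cite{BCMR06}), gives
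\begin{equation}\label{eq:q}
q_{j+1}=\E_0\Bigl[Y_1^2+Y_2^2-\frac{Y_1^2Y_2^2(2-Y_1^2-Y_2^2)}{1-Y_1^2Y_2^2}\Bigr]\le2\theta^2q_j-2\theta^4(1-\theta^2)q_j^2 .
\end{equation}
If four clades are joined according to the quartet $12|34$, the probability of a site is the product of its probabilities on the four clades times
\begin{equation}\label{eq:N}
N_{12|34}=(1+Y_1Y_2)(1+Y_3Y_4)+\theta(Y_1+Y_2)(Y_3+Y_4).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:above}}

Join four complete binary trees of height $j$ as $12|34$ to form $T$, and as $13|24$ to form $T'$. By~\eqref{eq:N} and the Cauchy--Schwarz inequality, the leaf marginals are at total variation distance
\[
\tfrac12(1-\theta)\,\E_0|Y_1Y_2+Y_3Y_4-Y_1Y_3-Y_2Y_4|\le q_j .
\]
Define $P(\s)=Q_{T'}(x)\,Q_T(\s\mid x)$. It is symmetric and has the same leaf marginal as $Q_{T'}$, and $\TV(P,Q_T)\le q_j$. By symmetry, the conditional laws of $\s_{V_e}$ given $\s_v$ under $P$ and $Q_T$ are also within $q_j$. So $\TV(P^e,Q_T)\le2q_j$, and $P$ is a $3q_j$-perturbation of $T$. Since $2\theta^2\le1$, inequality~\eqref{eq:q} gives $q_j\to0$ and $q_j\le(2\theta^2)^j=(n/4)^{1-g/g^*}$. \qed

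\subsection{Proof of Theorem~\ref{thm:bias}}

The misread process is a Markov field on $T$. Its edge marginals differ from those of $Q_T$ only on leaf edges, and there by $\eps/2$. So it is an $\eps$-perturbation.

Put $\alpha=2\theta^2-1>0$, which we take small. Constants in this subsection are absolute. Let $y_*=(\sqrt2-1)^{1/2}$. We first show that the bias is amplified until the magnetization of a large clade is nearly constant.

\begin{claim}[Polarization]\label{cl:polar}
For each $\eta>0$ there is $\alpha_0>0$ with the following property. For all $\alpha\in(0,\alpha_0)$ and all $\eps>0$, there is a complete binary tree whose magnetization $\tilde Z$, computed from misread data, satisfies $\E|\theta\tilde Z-y_*|\le\eta$.
\end{claim}
\begin{proof}
For height $j\ge1$, let $h_j\le\tilde h_j$ be the inverse hyperbolic tangents of the magnetizations of the clean and misread data. They lie in $[-2,2]$. Let $m_j\ge0$ and $v_j$ be the mean and variance of $\tilde h_j$.

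\emph{The variances become small.} By~\eqref{eq:q}, $q_j\le C\alpha$ for all large $j$. Write $\tilde h_{j+1}=U_1+U_2$, where each $U_i$ is distributed as $F(\tilde h_j)$. The $U_i$ are independent given the root state $\s$, and misreading gives no additional information about $\s$. So, with $Y_1$ computed from the clean data,
\[
\operatorname{Cov}(U_1,U_2)=(\E\,\s U_1)^2=\bigl(\E\,Y_1(U_1-\E U_1)\bigr)^2\le q_j\operatorname{Var}U_1 .
\]
On $[-2,2]$ we have $c\le F'(h)\le\theta-ch^2$. Hence $(F(h)-F(h'))^2\le\theta^2(h-h')^2-c(h-h')^4$. Applying this to two independent copies of $\tilde h_j$ gives $\operatorname{Var}U_1\le\theta^2v_j-cv_j^2$. Thus $v_{j+1}\le(1+C\alpha)v_j-cv_j^2$ for large $j$, and so $v_j\le C\alpha$ for all large $j$.

\emph{The means do not stay small.} Fix an absolute constant $a>0$ with $F'\ge0.65$ on $[-2a,2a]$. Suppose that $m_j\le a$ for all large $j$. At each vertex let $D=\tilde h-h\ge0$, and let $s\in[c,1]$ be the slope of $F$ between $h$ and $\tilde h$. By Chebyshev's inequality, $\E\ln(2s)\ge\ln1.3-C\alpha\ge\ln1.2$ at all large heights. We have $D=s_1D_1+s_2D_2$, so the inequality of arithmetic and geometric means gives
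\[
\ln D\ge\frac12\sum_{i=1,2}\bigl(\ln(2s_i)+\ln D_i\bigr).
\]
Consider the tree of height $j+j^2$. Given the internal states, the leaves are misread independently, each with probability at least $c\eps$. So, with probability tending to $1$ as $j\to\infty$, each of the $2^{j^2}$ subtrees of height $j$ contains a misread leaf. Each of their roots then has $D\ge c^j$. On this event, iteration gives $\ln D\ge j\ln c+\Sigma$ at the root, where $\Sigma$ is the sum over $j^2$ levels of the level averages of $\ln(2s)$. Since $\Sigma\le j^2\ln2$ and $\E\Sigma\ge j^2\ln1.2$, we have $\Sigma\ge j^2/10$ with probability at least $1/10$. For large $j$ this contradicts $D\le4$. Hence $m_j>a$ for infinitely many $j$.

\emph{Convergence.} For large $j$ we have $|m_{j+1}-2F(m_j)|\le C\sqrt\alpha$. At $\alpha=0$, the iterates of the increasing concave map $2F$ converge uniformly on $[a,2]$ to its positive fixed point $h_*$. This point satisfies $\theta\tanh h_*=\sqrt{2\theta-1}=y_*$. Start from a large $j$ with $m_j>a$, and take a number of further steps that depends only on $\eta$. For small $\alpha$ the mean is then close to $h_*$, and the variance is at most $C\alpha$.
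\end{proof}

Let $A$ and $B$ be two copies of the tree in Claim~\ref{cl:polar}, and let $1,2$ be two further leaves. Join them as $1A|2B$ to form $T$, and as $12|AB$ to form $T'$. By~\eqref{eq:N}, the log-likelihood ratio is a bounded continuous function of $(\theta,x_1,x_2,Y_A,Y_B)$. As $\eta,\alpha,\eps\to0$, its mean tends to the value obtained with $\theta=1/\sqrt2$, with $Y_A=Y_B=y_*$, and with $(x_1,x_2)$ of law $(1+\theta^3x_1x_2)/4$. To three decimals, the terms are:
\[
\begin{array}{c|ccc}
(x_1,x_2)&\text{probability}&N_{1A|2B}&N_{12|AB}\\\hline
(+1,+1)&0.338&3.407&3.409\\
(-1,-1)&0.338&0.300&0.834\\
x_1\ne x_2&0.323&0.732&0.707
\end{array}
\]
So the limit of $\E\ln(Q_{T'}(x)/Q_T(x))$ exceeds $0.33$. In words, the likelihood joins the two large clades because both appear to be in state $+1$ at almost every site. The last assertion of the theorem follows from the law of large numbers, since for $f=g$ a phylogeny is determined by its topology. \qed

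\appendix
\section{Preliminary lemmas}

\subsection{Separation of phylogenies}

\begin{lemma}[Roch and Sly]\label{lem:rs}
Let $g<g^*$. There is $c_0=c_0(f,g,\Upsilon)>0$ such that, for all $n$ and all $T,T'\in\Y$,
\[
\E_{Q_T}\ln\frac{Q_T(x)}{Q_{T'}(x)}\ge c_0\,\BL(T,T').
\]
\end{lemma}
\begin{proof}
Lemma~1 of~\cite{RS17} states that the laws of $k$ independent sites from $T$ and from $T'$ are at total variation distance at least $1-C_1e^{-C_2k\BL(T,T')}$, with positive constants independent of $k$ and $n$. By the Bretagnolle--Huber inequality, this distance is at most $1-\frac12e^{-kD}$, where $D$ is the divergence in the statement. Let $k\to\infty$.
\end{proof}

\subsection{Ancestral reconstruction}

\begin{lemma}[Kesten--Stigum bound; see~\cite{EKPS00}]\label{lem:ks}
If all lengths are at most $g<g^*$, then $\E_{Q_T}Z_v^2\ge q_*=2-e^{2g}$ for every clade.
\end{lemma}
\begin{proof}
Put $U_v=x_v$ at a leaf and $U_v=\frac12(U_1/\theta_1+U_2/\theta_2)$ otherwise. Then $\E[U_v\mid\s_v]=\s_v$. By induction, $\E U_v^2=\frac12+\frac14\sum_i\theta_i^{-2}\E U_i^2\le1/q_*$. Finally, $1=(\E U_v\s_v)^2=(\E U_vZ_v)^2\le\E Z_v^2/q_*$.
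\end{proof}

\subsection{Interpolation}

\begin{lemma}[Three ellipses]\label{lem:hadamard}
Let $u$ be analytic with $|u|\le2$ on $\ecal_a$, and suppose $|u|\le\iota$ on $[-1,1]$. Then $|u|\le2\iota^{1-\beta}$ on $\ecal_{\beta a}$ for every $\beta\in(0,1)$.
\end{lemma}
\begin{proof}
Apply Hadamard's three-circles theorem to $u((\zeta+\zeta^{-1})/2)$ on the annulus $1\le|\zeta|<e^a$.
\end{proof}

\end{document}
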